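\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{An Asplund representable group with no reflexive representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a nontrivial monothetic Polish group which embeds in the isometry group of a Banach space with separable dual, but has no nontrivial representation on a reflexive space. This solves, in a strong form, the problem of Glasner and Megrelishvili of distinguishing Asplund from reflexive representability. The same construction gives a reflexively representable monothetic group acting trivially on all of its null flows, and a Rosenthal representable monothetic group with no nontrivial Asplund representation.
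\end{abstract}

\maketitle

\section{Introduction}

A \emph{representation} of a topological group $G$ on a real Banach space $V$ is a continuous homomorphism $G\to\Iso(V)$, where the group $\Iso(V)$ of surjective linear isometries carries the strong operator topology. Given a class $\mathcal K$ of Banach spaces, $G$ is \emph{$\mathcal K$-representable} if some representation on a member of $\mathcal K$ is a topological embedding, and \emph{$\mathcal K$-trivial} if all its representations on members of $\mathcal K$ are trivial. The classes relevant to topological dynamics are
$$\text{Hilbert}\subseteq\text{reflexive}\subseteq\text{Asplund}\subseteq\text{Rosenthal},$$
where a space is \emph{Asplund} if its separable subspaces have separable duals, and \emph{Rosenthal} if it does not contain $\ell^1$. The last three correspond to weakly almost periodic, hereditarily non-sensitive and tame flows \cite{Meg03,GM06,GM12}.

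The first and the last inclusion are known to be strict at the level of groups. The additive group of $L_4[0,1]$ is reflexively but not unitarily representable \cite{Meg00}, and Glasner and Weiss gave a monothetic example \cite{GW}. The group $\Homeo_+[0,1]$ is reflexively trivial \cite{Meg01} and even Asplund trivial \cite{GM08}, yet it is Rosenthal representable \cite[Theorem 7.8]{GM13}. Glasner and Megrelishvili posed the problem of separating the middle two classes, that is, of finding an Asplund representable group which is not reflexively representable \cite[Section 6]{GM08}. The usual sources of examples are of no help. Locally compact groups and automorphism groups of countable structures are unitarily representable, and Ibarluc\'ia proved that every Asplund function on a Roelcke precompact Polish group is weakly almost periodic \cite{Iba}. We show that the two notions are as far apart as possible, already for \emph{monothetic} groups, that is, groups with a dense cyclic subgroup.

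\begin{thm}\label{thm: main1}
There is a nontrivial monothetic Polish group $G$ which embeds in $\Iso(V)$ for a Banach space $V$ with separable dual, and on which every weakly almost periodic function is constant. In particular $G$ is Asplund representable and reflexively trivial.
\end{thm}

The group is built from the linear order $(\omega,<)$. Other binary relations give equally strong separations at the other two levels.

\begin{thm}\label{thm: main2}
There are nontrivial monothetic Polish groups $G_1$ and $G_2$ such that:
\begin{enumerate}
\item $G_1$ is reflexively representable, but acts trivially on each of its null flows and has no nontrivial representation on a Banach space of nontrivial type;
\item $G_2$ is Rosenthal representable and Asplund trivial.
\end{enumerate}
\end{thm}

Our starting point is Codenotti's proof of fixed point theorems for null and tame flows of automorphism groups \cite{Cod}. He joins many copies of a configuration freely, so that each copy can be switched between two states independently of the others, and shows that a function of low complexity cannot detect the switches. We use this idea to build groups. The switches are the pairs of entries of a tuple from a binary relation, and a function of low complexity cannot separate the tuples with all switches on from those with all switches off (Theorem \ref{thm: switching}). We design a norm for which this forces the function to be constant. Since the copies are joined freely, the norm is no more complicated than the relation, and this produces the faithful representation.

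The closest earlier results concern Banach spaces viewed as additive groups. Neither $c_0$ \cite{FG} nor Tsirelson's space \cite{BBF} is reflexively representable. Odell \cite{Ode} showed that the Krivine--Maurey types on Tsirelson's space are separable for uniform convergence on bounded sets. We have not seen it pointed out, but this makes $\max(0,1-\|x\|)$ an Asplund function, so that Tsirelson's space gives another answer to the problem as originally posed. We do not use this observation. No Banach space can serve for Theorem \ref{thm: main1}, since its characters separate points.

\section*{Acknowledgements}
Besides \cite{Cod}, we borrow the following ideas. Permuting iterated limits as an obstruction to reflexivity goes back to Krivine and Maurey, Raynaud and Kalton \cite{KM,Ray,Kal}. The null case of Theorem \ref{thm: switching} is a relative of Scow's collapse of graph indiscernibles \cite{Sco}. Destroying representations by dividing by a discrete subgroup is Banaszczyk's method \cite{Ban}. The stable case of Lemma \ref{lem: sum} is modelled on the stability of $\ell^p$-sums in \cite{KM}.

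\section{Definitions and background}

All groups below are abelian and written additively. A \emph{norm} on a group is a symmetric, subadditive, nonnegative function vanishing exactly at $0$. The completion of a countable normed group is a Polish group.

\subsection{Kernels}
A \emph{kernel} is a bounded function $K\colon A\times B\to\RR$, and its \emph{rows} are the functions $K(a,\cdot)$. We write $\overline K$ for the pointwise closure of the set of rows. It is compact, and consists of the functions $\lim_{a\to p}K(a,\cdot)$ with $p$ an ultrafilter on $A$. Given $r<s$, a family $(a_i)_{i\in J}$ is \emph{$(r,s)$-independent} if for all disjoint finite $J_0,J_1\subseteq J$ there is $b\in B$ with $K(a_i,b)<r$ for $i\in J_0$ and $K(a_i,b)>s$ for $i\in J_1$.

\begin{defn}
A kernel $K\colon A\times B\to\RR$ is
\begin{enumerate}
\item \emph{stable} if $\lim_{a\to p}\lim_{b\to q}K(a,b)=\lim_{b\to q}\lim_{a\to p}K(a,b)$ for all ultrafilters $p$ on $A$ and $q$ on $B$;
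\item \emph{Asplund} if $\overline K$ is separable in the supremum norm;
\item \emph{tame} if for no $r<s$ is there an infinite $(r,s)$-independent family;
\item \emph{null} if for no $r<s$ are there arbitrarily large finite $(r,s)$-independent families.
\end{enumerate}
\end{defn}

By Rosenthal's dichotomy \cite{Ros}, applied in $C(\beta B)$, the kernel $K$ is tame if and only if every sequence in $A$ has a subsequence $(a_i)$ such that $\lim_{b\to q}K(a_i,b)$ converges as $i\to\infty$ for every ultrafilter $q$ on $B$.

Throughout the paper $\PP$ denotes one of the three properties \emph{stable}, \emph{Asplund} and \emph{tame}.

\begin{lem}\label{lem: permanence}
Kernels on finite sets and kernels depending on only one variable have $\PP$. The property $\PP$ is preserved under substitutions $K(\alpha(\cdot),\beta(\cdot))$ by arbitrary maps $\alpha,\beta$, under combinations $\Phi(K_1,\dots,K_m)$ with $\Phi\colon\RR^m\to\RR$ continuous, and under uniform limits.
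\end{lem}
\begin{proof}
The first sentence is clear, and so is the second for stability. For tameness use the subsequence criterion, with a diagonal argument for uniform limits.

For the Asplund property take limits of rows along ultrafilters. A limit of rows of the substituted kernel is $\varphi\circ\beta$ with $\varphi\in\overline K$. A limit of rows of the combination is $\Phi(\varphi_1,\dots,\varphi_m)$ with $\varphi_j\in\overline{K_j}$, and $\Phi$ is uniformly continuous on bounded sets. Finally, every element of $\overline K$ is within $\|K-K'\|_\infty$ of an element of $\overline{K'}$.
\end{proof}

\subsection{Functions and representations}
Let $G$ be an abelian Polish group and $\UC(G)$ the algebra of bounded uniformly continuous real functions on $G$. For $f\in\UC(G)$ put $K_f(x,y)=f(x+y)$ and $X_f=\overline{K_f}$. With the action by translations, $X_f$ is a metrizable $G$-flow.

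We call $f$ \emph{weakly almost periodic}, \emph{Asplund}, \emph{tame} or \emph{null} when $K_f$ is respectively stable, Asplund, tame or null. These agree with the usual notions: see \cite{Gro} for the first, \cite{Meg03,GM06} for the second, and \cite{KL} or \cite[Section 2.3]{Cod} for the last two. In particular, if $X$ is a null $G$-flow, $x\in X$ and $\psi\in C(X)$, then $g\mapsto\psi(g\cdot x)$ is null.

\begin{remark}\label{rem: dense}
If $A\subseteq G$ is dense and the restriction of $K_f$ to $A\times A$ has $\PP$, then $K_f$ has $\PP$. Indeed $K_f$ is a uniform limit of kernels $K_f(\alpha(\cdot),\alpha(\cdot))$ with $\alpha\colon G\to A$.
\end{remark}

A \emph{matrix coefficient} of a representation $\rho$ on $V$ is a function $g\mapsto\xi(\rho(g)v)$ with $v\in V$ and $\xi\in V^*$. A representation all of whose matrix coefficients are constant is trivial. The first part of the next theorem is in \cite{Meg03,GM12}, and the second is \cite[Theorem 7.7]{GM13}.

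\begin{thm}\label{thm: GM}
Matrix coefficients of representations of $G$ on reflexive (Asplund, Rosenthal) spaces are weakly almost periodic (Asplund, tame). If the weakly almost periodic (Asplund, tame) functions separate points from closed sets in $G$, then $G$ is reflexively (Asplund, Rosenthal) representable.
\end{thm}

The space in the second part can be taken separable. Indeed countably many vectors suffice to induce the topology of $G$, and we may pass to the closed span of their orbits.

\begin{remark}\label{rem: type}
Matrix coefficients on a space of type $t>1$ are null. Suppose that $\|\xi\|\le1$ and that $x_1,\dots,x_m$ is $(r,s)$-independent for the corresponding kernel. Given signs $\eta_1,\dots,\eta_m$, let $y,y'$ realize this pattern and its opposite. Applying $\xi\circ\rho(y)-\xi\circ\rho(y')$ gives $\|\sum_i\eta_i\rho(x_i)v\|\ge m(s-r)/2$. For some choice of signs this norm is $O(m^{1/t})$, so $m$ is bounded.
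\end{remark}

\section{The switching property and the three groups}

\subsection{Free joins and switching}
A \emph{relation} is a nonempty countable set $I$ with a subset $R\subseteq I^2$, and is denoted simply by $R$. For $N\geq2$, a tuple $\bar\imath=(i_1,\dots,i_N)\in I^N$ is \emph{positive} if $R(i_k,i_l)$ holds for all $k<l$, and \emph{negative} if it holds for no $k<l$. Note that a positive and a negative tuple agree in at most one coordinate. An \emph{array} in $G$ is a family $(g_{k,i})_{1\le k\le N,\,i\in I}$ of elements of $G$, and we write $g(\bar\imath)=\sum_kg_{k,i_k}$.

\begin{defn}
A function $f$ on $G$ has the \emph{$N$-switching property up to $\eps$ for $R$} if for every array in $G$ there are a positive $\bar\imath\in I^N$ and a negative $\bar\jmath\in I^N$ with $|f(g(\bar\imath))-f(g(\bar\jmath))|<\eps$.
\end{defn}

Let $U_n$ be the free join of all relations on $\{1,\dots,n\}$, that is, their disjoint union with no further related pairs. It is finite, and every relation on $n$ points embeds in it.

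\begin{thm}\label{thm: switching}
Let $G$ be an abelian Polish group, $f\in\UC(G)$, $N\ge2$ and $\eps>0$. Then $f$ has the $N$-switching property up to $\eps$
\begin{enumerate}
\item for $U_n$ with $n$ sufficiently large, if $f$ is null;
\item for $(\omega,<)$, if $f$ is weakly almost periodic;
\item for $(\QQ,<)$, if $f$ is Asplund.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We first describe a single switch. Let $P=\omega\times[\omega]^{<\omega}$, let $P_1=\{(u,S)\in P\mid u\in S\}$ and let $P_0=P\setminus P_1$. We claim that there are ultrafilters $p_0\ni P_0$ and $p_1\ni P_1$ along which every tame kernel on $P$ has the same limit.

To see this, map $P$ by evaluation into a product of compact intervals indexed by the tame kernels. If the closures of the images of $P_0$ and $P_1$ were disjoint, then by compactness so would be their projections to some finite set of coordinates. The indicator of $P_1$ would then be a continuous combination of finitely many tame kernels, hence tame, whereas its rows are independent. A common point of the two closures gives $p_0$ and $p_1$.

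Next we join copies of this switch, one for each element of $E=\{(k,l)\mid 1\le k<l\le N\}$. For $c=(u_{kl},S_{kl})_{(k,l)\in E}\in P^E$ and $k\le N$ put
$$v_k(c)=\bigl(k,\ (S_{jk})_{j<k},\ (u_{kl})_{l>k}\bigr).$$
Let $J$ be the countable set of all the $v_k(c)$. Declare $v_k(c)$ to be related to $v_l(c')$ when $k<l$ and $u_{kl}\in S'_{kl}$. This is well defined, since $v_k(c)$ records $u_{kl}$ and $v_l(c')$ records $S'_{kl}$. The tuple $(v_1(c),\dots,v_N(c))$ is positive for $c\in P_1^E$ and negative for $c\in P_0^E$. Enumerate $J$, and choose maps $\iota_n\colon J\to U_n$ which are embeddings on the first $n$ elements.

Suppose that the conclusion fails for infinitely many $n$, as witnessed by arrays $g^n$. Take a nonprincipal ultrafilter $\mathcal V$ on the set of those $n$, and define
$$F(c)=\lim_{n\to\mathcal V}f\Bigl(\sum_kg^n_{k,\iota_n(v_k(c))}\Bigr).$$
Then
\begin{equation}\label{eq: gap}
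|F(c)-F(c')|\ge\eps\quad\text{for all }c\in P_1^E,\ c'\in P_0^E.
\end{equation}

Let $\mathcal N$ be the pointwise closure of the set of kernels on $P$ of the form $(u,S)\mapsto f(y_u+z_S)$, with $y_u,z_S\in G$. Independence of a finite family is witnessed by finitely many strict inequalities. So a finite $(r,s)$-independent family for a member of $\mathcal N$ gives one of the same size for $K_f$. Thus all members of $\mathcal N$ are null, and in particular tame.

In the definition of $F$, the variable $u_{kl}$ occurs only in the $k$-th summand and $S_{kl}$ only in the $l$-th. Hence $F$ belongs to $\mathcal N$ as a function of any one coordinate of $c$, the others being fixed. Number the coordinates $c_1,\dots,c_m$, and for $\eta\in\{0,1\}^m$ let
$$L(\eta)=\lim_{c_1\to p_{\eta_1}}\cdots\lim_{c_m\to p_{\eta_m}}F(c).$$
Fix $c_1,\dots,c_{t-1}$ and take the limits in $c_{t+1},\dots,c_m$. The resulting function of $c_t$ lies in the closed set $\mathcal N$, so it has the same limit along $p_0$ and $p_1$. Therefore switching $\eta_t$ does not change $L(\eta)$. It follows that $L(1,\dots,1)=L(0,\dots,0)$, contradicting \eqref{eq: gap}.

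(2) Fix an array. The function $f$ extends continuously to the weakly almost periodic compactification $W$ of $G$, a compact semigroup with separately continuous operation \cite{BJM}. We use the same notation for elements of $G$ and their images in $W$. Let $s_k\in W$ be a cluster point of $(g_{k,i})_{i<\omega}$, let $s=s_1+\dots+s_N$, and let $O$ be the open set where $|f-f(s)|<\eps/2$.

By separate continuity we can replace the summands $s_k$ by elements $g_{k,i_k}$ one at a time, keeping the sum in $O$. At each step $i_k$ can be taken as large as we like. Doing this in the order $k=1,\dots,N$ gives an increasing, hence positive, tuple. The opposite order gives a decreasing, hence negative, tuple.

(3) Fix an array, and for each $t\in\RR$ an ultrafilter $p_t$ on $\QQ$ converging to $t$. Define $T_{k,t}\colon X_f\to X_f$ by
$$(T_{k,t}\varphi)(x)=\lim_{i\to p_t}\varphi(g_{k,i}+x).$$
These maps are $1$-Lipschitz for the supremum norm. Put $\varphi_{N+1}=f$ and $S_{N+1}=\RR$. Since $X_f$ is norm separable, the pigeonhole principle gives, successively for $k=N,\dots,1$, an uncountable set $S_k\subseteq S_{k+1}$ and $\varphi_k\in X_f$ such that
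$$\|T_{k,t}\varphi_{k+1}-\varphi_k\|_\infty<\frac{\eps}{2N}\quad\text{for all }t\in S_k.$$
Consequently, for all $t_1,\dots,t_N\in S_1$, the number
$$(T_{1,t_1}\cdots T_{N,t_N}f)(0)=\lim_{i_1\to p_{t_1}}\cdots\lim_{i_N\to p_{t_N}}f(g(\bar\imath))$$
is at distance less than $\eps/2$ from $\varphi_1(0)$. Take $t_1<\dots<t_N$ and restrict the $i_k$ to pairwise disjoint intervals around the $t_k$. This gives a positive tuple with $|f(g(\bar\imath))-\varphi_1(0)|<\eps/2$. Taking $t_1>\dots>t_N$ gives a negative one.
\end{proof}

\subsection{The construction}
Let $R$ be a relation on $I$, let $w\ge2$ be an integer and put $N=w^2$. Let $Z(R,w)$ be the free abelian group on a symbol $e$ and the symbols $[k,i]$, for $1\le k\le N$ and $i\in I$. Write $\sigma(\bar\imath)=\sum_k[k,i_k]$. The \emph{short} elements are
$$\pm\sigma(\bar\imath)\ \text{ for $\bar\imath$ positive},\qquad\pm(e+\sigma(\bar\jmath))\ \text{ for $\bar\jmath$ negative}.$$
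Let $\ell(z)$ be the least number of short elements with sum $z$, or $\infty$ if there is no such expression. Then $|z|=\min(1,\ell(z)/w)$ is a norm on $Z(R,w)$.

\begin{lem}\label{lem: e}
For every integer $m\ne0$ we have $|me|=1$.
\end{lem}
\begin{proof}
Suppose that $me$ is a sum of fewer than $w$ short elements. The tuples involved form fewer than $w^2=N$ pairs consisting of a positive and a negative tuple, and each such pair agrees in at most one coordinate. So there is a coordinate $k$ in which no such pair agrees.

Define a homomorphism to $\ZZ$ by sending $e$ to $-1$, sending $[k,j_k]$ to $1$ for each negative tuple $\bar\jmath$ involved, and sending all other generators to $0$. It vanishes on every summand and takes the value $-m$ on $me$. Hence $m=0$.
\end{proof}

Now let $\mathbf R=(R_n)_{n\ge1}$ be a sequence of relations. Fix integers $w_n\ge2$ such that every $w\ge2$ occurs for infinitely many even and infinitely many odd $n$. Define normed groups $Z_n$ with distinguished elements $e_n$ as follows.
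\begin{itemize}
\item For even $n$, let $Z_n=Z(R_n,w_n)$ and $e_n=e$.
\item For odd $n$, let $Z_n$ be infinite cyclic with generator $u_n$ and norm $|mu_n|=\min(1,|m|/w_n)$, and let $e_n=w_nu_n$.
\end{itemize}
In both cases $|me_n|=1$ for $m\neq0$. The odd stages serve only to make the final group monothetic.

Let $\Gamma=\bigoplus_nZ_n$, a countable group with norm $\|z\|=\sum_n|z_n|$. Choose $b_n,c_n\in\bigoplus_{j<n}Z_j$ so that every triple $(b,c,w)$, with $b,c\in\Gamma$ and $w\ge2$, equals $(b_n,c_n,w_n)$ for infinitely many even and infinitely many odd $n$. This is possible because $\Gamma$ is countable and its elements have finite support. Put
$$a_n=\begin{cases}b_n&\text{if $n$ is even},\\ b_n-w_nc_n&\text{if $n$ is odd},\end{cases}$$
and let $\Lambda$ be the subgroup generated by the elements $e_n-a_n$.

If $m_M\ne0$, then the $M$-th coordinate of $\sum_{n\le M}m_n(e_n-a_n)$ is $m_Me_M$. So every nonzero element of $\Lambda$ has norm at least $1$. Writing $\pi\colon\Gamma\to\Gamma/\Lambda$ for the quotient map, it follows that $\|\pi(z)\|=\inf_{\lambda\in\Lambda}\|z+\lambda\|$ is a norm, and that
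\begin{equation}\label{eq: local}
\|\pi(z)\|=\|z\|\quad\text{whenever }\|z\|\le1/2.
\end{equation}

\begin{defn}
We let $G(\mathbf R)$ be the completion of $\Gamma/\Lambda$.
\end{defn}

\begin{prop}\label{prop: monothetic}
The Polish group $G(\mathbf R)$ is nondiscrete and monothetic.
\end{prop}
\begin{proof}
By \eqref{eq: local} we have $\|\pi(u_n)\|=1/w_n$ for odd $n$, so the group is not discrete. For $b\in\Gamma$ and $k\ge1$ consider the open set
$$O_{b,k}=\{g\in G(\mathbf R)\mid\|mg-\pi(b)\|<1/k\text{ for some }m\in\ZZ\}.$$
Given $c\in\Gamma$ and $w\ge2$, take an odd $n$ with $(b_n,c_n,w_n)=(b,c,w)$. Then $w\pi(c+u_n)=\pi(wc+a_n)=\pi(b)$, so $O_{b,k}$ contains a point at distance $1/w$ from $\pi(c)$. Hence $O_{b,k}$ is dense. By the Baire category theorem some element lies in all the $O_{b,k}$, and it generates a dense subgroup.
\end{proof}

\begin{prop}\label{prop: constant}
Let $f\in\UC(G(\mathbf R))$. Suppose that for all $N\ge2$ and $\eps>0$, the function $f$ has the $N$-switching property up to $\eps$ for $R_n$ whenever $n$ is sufficiently large. Then $f$ is constant.
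\end{prop}
\begin{proof}
Fix $b\in\Gamma$ and $\eps>0$. Choose $w\geq 2$ such that $\|x-y\|\le1/w$ implies $|f(x)-f(y)|<\eps$. Take an even $n$ with $b_n=b$ and $w_n=w$, so large that $f$ has the $w^2$-switching property up to $\eps$ for $R_n$.

Using the generators of $Z_n$, define an array by $g_{1,i}=\pi(e_n+[1,i])$ and $g_{k,i}=\pi([k,i])$ for $k\ge2$. Then $g(\bar\imath)=\pi(e_n+\sigma(\bar\imath))$. This is within $1/w$ of $\pi(e_n)=\pi(b)$ when $\bar\imath$ is positive, and within $1/w$ of $0$ when $\bar\imath$ is negative. Therefore $|f(\pi(b))-f(0)|<3\eps$. As $\eps$ is arbitrary and $\pi(\Gamma)$ is dense, $f$ is constant.
\end{proof}

\subsection{The complexity of the norm and faithful representations}
It remains to show that $G(\mathbf R)$ is no more complicated than the relations it is built from.

\begin{defn}
A relation $R$ on $I$ has $\PP$ if, for every first-order formula $\phi(\bar x,\bar y)$, the truth value of $\phi$ in $(I,R)$ is a kernel on $I^{|\bar x|}\times I^{|\bar y|}$ with $\PP$.
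\end{defn}

\begin{example}\label{ex: relations}
Finite relations are stable.

The relation $(\omega,<)$ is Asplund. It eliminates quantifiers once $0$ and the successor function are added. So every formula is a Boolean combination of conditions on $\bar x$ alone, conditions on $\bar y$ alone, and inequalities $x_i<y_j+m$ with $m\in\ZZ$. The pointwise limits of rows of the kernel $x<y+m$ are indicators of possibly empty final segments of $\omega$. There are countably many of these, so Lemma \ref{lem: permanence} applies.

The relation $(\QQ,<)$ is tame. By quantifier elimination and Lemma \ref{lem: permanence} it is enough to consider the kernels $x<y$ and $y<x$. Any two rows of either kernel are pointwise comparable, so they are not independent.
\end{example}

We follow the property $\PP$ through the three steps of the construction.

\begin{lem}\label{lem: block}
If $R$ has $\PP$, then so does the kernel $|z+y|$, where $z$ and $y$ range over the open unit ball of $Z(R,w)$.
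\end{lem}
\begin{proof}
For each $z$ in this ball fix an expression $z=me+\sum_{j=1}^d\eta_j[k_j,x_j]$ with $|m|<w$, $d<wN$ and $\eta_j=\pm1$. Call $(m,d,(\eta_j),(k_j))$ the \emph{shape} of $z$. Call the tuple $(x_j)$, padded arbitrarily to length $wN$, its \emph{code}. There are finitely many shapes.

Fix the shapes of $z$ and $y$ and an integer $t<w$. The statement that $z+y$ is a sum of $t$ short elements is a finite disjunction, over the signs of the summands and over which of them come from positive tuples. Each disjunct asserts the existence of $t$ tuples, positive or negative as prescribed, for which two formal sums of fixed shapes are equal. In a free abelian group such an equality depends only on which of the indices from $I$ coincide. So the statement is a first-order formula in the codes of $z$ and $y$.

Thus $|z+y|$ is determined by the shape of $z$, the shape of $y$, and the truth values of finitely many formulas at the two codes. We conclude by Lemma \ref{lem: permanence}.
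\end{proof}

\begin{lem}\label{lem: sum}
If every $R_n$ has $\PP$, then so does the kernel $\|z+y\|$ on $B\times B$, where $B$ is the open unit ball of $\Gamma$.
\end{lem}
\begin{proof}
For $z,y\in B$ let $D_n(z,y)=|z_n|+|y_n|-|z_n+y_n|$. Each $D_n$ has $\PP$, by Lemma \ref{lem: block} for even $n$, and because the open unit ball of $Z_n$ is finite for odd $n$. The triangle inequality gives
\begin{equation}\label{eq: defect}
0\le D_n(z,y)\le2\min(|z_n|,|y_n|).
\end{equation}
With $D=\sum_nD_n$ we have $\|z+y\|=\|z\|+\|y\|-D(z,y)$, so it suffices to show that $D$ has $\PP$.

Let $p$ be an ultrafilter on $B$ and put $t_n=\lim_{z\to p}|z_n|$, so that $\sum_nt_n\le1$. Every $y\in B$ has finite support, so by \eqref{eq: defect}
\begin{equation}\label{eq: series}
\lim_{z\to p}D(z,y)=\sum_n\lim_{z\to p}D_n(z,y).
\end{equation}
The $n$-th term lies in $[0,2t_n]$, so the series converges uniformly in $y$.

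\emph{Stable case.} By uniform convergence, for every ultrafilter $q$ on $B$,
$$\lim_{y\to q}\lim_{z\to p}D(z,y)=\sum_n\lim_{y\to q}\lim_{z\to p}D_n(z,y).$$
The same formula holds with the limits in the other order, and the two series agree term by term.

\emph{Asplund case.} By \eqref{eq: series}, the set $\overline D$ lies in the norm closed linear span of $\bigcup_n\overline{D_n}$, which is separable.

\emph{Tame case.} Suppose that $(z^i)_{i<\omega}$ is $(r,s)$-independent for $D$, and let $\eps=(s-r)/3$. Passing to a subsequence, we may assume that $|z^i_n|$ converges to some $t_n$ for every $n$. Then $\sum_nt_n\le1$, and we choose $M$ with $\sum_{n>M}t_n<\eps$. Passing to a further subsequence, we find integers $M=M_0<M_1<\cdots$ such that
$$z^i_n=0\ \text{ for }n>M_{i+1},\qquad\sum_{M<n\le M_i}|z^i_n|<\eps.$$
Put $D'=\sum_{n\le M}D_n$ and $\theta_i(y)=\sum_{M_i<n\le M_{i+1}}|y_n|$. By \eqref{eq: defect},
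$$0\le D(z^i,y)-D'(z^i,y)\le2\eps+2\theta_i(y).$$
Since $\sum_i\theta_i\le1$ on $B$, the numbers $\lim_{y\to q}\theta_i(y)$ tend to $0$ for every ultrafilter $q$. The kernel $D'$ is tame, so along some subsequence $\lim_{y\to q}D'(z^i,y)$ converges for every $q$. Along that subsequence, the upper and lower limits of $\lim_{y\to q}D(z^i,y)$ differ by at most $2\eps<s-r$. But independence provides a $q$ for which these numbers are alternately at most $r$ and at least $s$, a contradiction.
\end{proof}

\begin{prop}\label{prop: bump}
Let $h(x)=\max(0,1-8\|x\|)$ for $x\in G(\mathbf R)$. If every $R_n$ has $\PP$, then $K_h$ has $\PP$.
\end{prop}
\begin{proof}
Let $A=\pi(\Gamma)$ and $A_0=\{x\in A\mid\|x\|<1/4\}$. Every element of $A_0$ lifts to an element of $\Gamma$ of norm less than $1/4$. By \eqref{eq: local} and Lemmas \ref{lem: sum} and \ref{lem: permanence}, the restriction $K_0$ of $K_h$ to $A_0\times A_0$ has $\PP$. By Remark \ref{rem: dense} it suffices to extend this to $A\times A$. For $x,x_0,y\in A$ the triangle inequality gives
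\begin{equation}\label{eq: overlap}
h(x+y)>0\text{ and }h(x_0+y)>0\quad\Longrightarrow\quad x-x_0\in A_0\text{ and }x_0+y\in A_0.
\end{equation}

\emph{Stable case.} Suppose that $\lim_{x\to p}\lim_{y\to q}h(x+y)>0$. Then the set $C=\{x\mid\lim_{y\to q}h(x+y)>0\}$ belongs to $p$. Fix $x_0\in C$. By \eqref{eq: overlap}, $x-x_0\in A_0$ for all $x\in C$, and $x_0+y\in A_0$ for $q$-almost all $y$. For such $x$ and $y$ we have $h(x+y)=K_0(x-x_0,x_0+y)$, so the two iterated limits agree. By symmetry they also agree if the other one is positive. In the remaining case both are $0$.

\emph{Asplund case.} Let $\varphi=\lim_{x\to p}h(x+\cdot)$ be a nonzero limit of rows, and choose $y_0\in A$ with $\varphi(y_0)>0$. Then $\|x+y_0\|<1/8$ for $p$-almost all $x$. So $\varphi(y_0+\cdot)$ vanishes outside $A_0$, and its restriction to $A_0$ belongs to $\overline{K_0}$. For each $y_0$ such functions $\varphi$ form a norm separable set, and $A$ is countable.

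\emph{Tame case.} Suppose that $(x_i)_{i<\omega}$ is $(r,s)$-independent. Since $h\ge0$, we have $s>r>0$. By \eqref{eq: overlap}, $x_i-x_0\in A_0$ for every $i$. Moreover every finite pattern on the indices $i\ge1$ is realized by some $y$ which also satisfies $h(x_0+y)>s$, and hence $x_0+y\in A_0$. So $(x_i-x_0)_{i\ge1}$ is $(r,s)$-independent for $K_0$, a contradiction.
\end{proof}

The translates of $h$ separate points from closed sets, so Theorem \ref{thm: GM} yields the following.

\begin{thm}\label{thm: representable}
If every $R_n$ is stable (Asplund, tame), then $G(\mathbf R)$ embeds in $\Iso(V)$ for a separable reflexive (Asplund, Rosenthal) space $V$.
\end{thm}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm: main1} and \ref{thm: main2}]
Every group $G(\mathbf R)$ is nontrivial, Polish and monothetic by Proposition \ref{prop: monothetic}. In each of the three cases below, representability follows from Example \ref{ex: relations} and Theorem \ref{thm: representable}. The constancy of the relevant functions follows from Theorem \ref{thm: switching} and Proposition \ref{prop: constant}.

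For $G$ take $R_n=(\omega,<)$. Then $G$ embeds in the isometry group of a separable Asplund space, whose dual is separable. Its weakly almost periodic functions are constant, so it is reflexively trivial by Theorem \ref{thm: GM}.

For $G_1$ take $R_n=U_n$. Then $G_1$ is reflexively representable and its null functions are constant. So it acts trivially on its null flows and, by Remark \ref{rem: type}, on every space of nontrivial type.

For $G_2$ take $R_n=(\QQ,<)$. Then $G_2$ is Rosenthal representable and its Asplund functions are constant, so it is Asplund trivial by Theorem \ref{thm: GM}.
\end{proof}

Since $G$ is monothetic, Theorem \ref{thm: main1} has a consequence for a single homeomorphism. Recall that $(X,T)$ is \emph{uniformly rigid} if $T^{m_k}$ tends uniformly to the identity for some nonzero integers $m_k$.

\begin{cor}
There is a nontrivial compact metric system $(X,T)$ which has a dense orbit, is uniformly rigid and has a metrizable enveloping semigroup, but has no nontrivial weakly almost periodic factor.
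\end{cor}
\begin{proof}
Let $G$ be the group of Theorem \ref{thm: main1}, let $t$ generate a dense subgroup, and let $T$ be translation by $t$ on $X=X_h$. The point $h$ has dense orbit and is not fixed. Since $G$ is not discrete, $m_kt\to0$ for some nonzero integers $m_k$. All members of $X$ are $8$-Lipschitz, so $T^{m_k}$ tends uniformly to the identity.

Each element of the enveloping semigroup is $1$-Lipschitz for the supremum norm on $X$. It is therefore determined by its values on a countable norm dense subset, which exists by Proposition \ref{prop: bump}. So the semigroup embeds in $X^\omega$ and is metrizable.

Finally, let $\kappa\colon X\to Y$ be a factor map onto a weakly almost periodic system, and let $\psi\in C(Y)$. The function $f(g)=\psi(\kappa(g\cdot h))$ lies in $\UC(G)$, and $K_f$ is stable on $\ZZ t\times\ZZ t$. By Remark \ref{rem: dense}, $f$ is weakly almost periodic, hence constant. Thus $\psi$ is constant and $Y$ is a point.
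\end{proof}

\begin{thebibliography}{Meg03}

\bibitem[Ban83]{Ban} W. Banaszczyk, \emph{On the existence of exotic Banach--Lie groups}, Math. Ann. 264 (1983).

\bibitem[BBF11]{BBF} I. Ben Yaacov, A. Berenstein and S. Ferri, \emph{Reflexive representability and stable metrics}, Math. Z. 267 (2011), arXiv:0901.1003.

\bibitem[BJM89]{BJM} J. F. Berglund, H. D. Junghenn and P. Milnes, \emph{Analysis on semigroups}, Wiley, 1989.

\bibitem[Cod25]{Cod} A. Codenotti, \emph{Fixed points on null and tame flows for groups of automorphisms}, arXiv preprint, 2025.

\bibitem[FG09]{FG} S. Ferri and J. Galindo, \emph{Embedding a topological group into its WAP-compactification}, Studia Math. 193 (2009).

\bibitem[GM06]{GM06} E. Glasner and M. Megrelishvili, \emph{Hereditarily non-sensitive dynamical systems and linear representations}, Colloq. Math. 104 (2006).

\bibitem[GM08]{GM08} E. Glasner and M. Megrelishvili, \emph{New algebras of functions on topological groups arising from $G$-spaces}, Fund. Math. 201 (2008), arXiv:math/0608575.

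\bibitem[GM12]{GM12} E. Glasner and M. Megrelishvili, \emph{Representations of dynamical systems on Banach spaces not containing $l_1$}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem[GM13]{GM13} E. Glasner and M. Megrelishvili, \emph{Banach representations and affine compactifications of dynamical systems}, Fields Inst. Commun. 68 (2013), arXiv:1204.0432.

\bibitem[GW12]{GW} E. Glasner and B. Weiss, \emph{On Hilbert dynamical systems}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem[Gro52]{Gro} A. Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. 74 (1952).

\bibitem[Iba16]{Iba} T. Ibarluc\'ia, \emph{The dynamical hierarchy for Roelcke precompact Polish groups}, Israel J. Math. 215 (2016), arXiv:1405.4613.

\bibitem[Kal07]{Kal} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007).

\bibitem[KL07]{KL} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. 338 (2007).

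\bibitem[KM81]{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. 39 (1981).

\bibitem[Meg00]{Meg00} M. Megrelishvili, \emph{Reflexively but not unitarily representable topological groups}, Topology Proc. 25 (2000).

\bibitem[Meg01]{Meg01} M. Megrelishvili, \emph{Every semitopological semigroup compactification of the group $H_+[0,1]$ is trivial}, Semigroup Forum 63 (2001).

\bibitem[Meg03]{Meg03} M. Megrelishvili, \emph{Fragmentability and representations of flows}, Topology Proc. 27 (2003), arXiv:math/0411112.

\bibitem[Ode83]{Ode} E. Odell, \emph{On the types in Tsirelson's space}, Longhorn Notes, Texas Functional Analysis Seminar 1982--1983.

\bibitem[Ray83]{Ray} Y. Raynaud, \emph{Espaces de Banach superstables, distances stables et hom\'eomorphismes uniformes}, Israel J. Math. 44 (1983).

\bibitem[Ros74]{Ros} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $l^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974).

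\bibitem[Sco12]{Sco} L. Scow, \emph{Characterization of NIP theories by ordered graph-indiscernibles}, Ann. Pure Appl. Logic 163 (2012).

\end{thebibliography}

\end{document}
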